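\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{\epsilon}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\var}{\operatorname{var}}

\title{Optimal decay of correlations for inducing schemes with general operator tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the moment condition on the renewal operators from the theorem of Melbourne and Terhesiu on decay of correlations for systems with an inducing scheme. It suffices that the operator tails tend to zero, however slowly. For function spaces embedded in $L^\infty$, polynomial return time tails then give the same rate, and the same leading term, as for Young towers. For arbitrary tails we obtain an explicit rate and prove that it is optimal up to constants.
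\end{abstract}

\section{Introduction}\label{sec-intro}

Consider a map $T:X\to X$ with an induced map $F=T^\varphi:Y\to Y$, where $Y\subset X$ and $\varphi:Y\to\Z^+$ is a return time, not necessarily the first. Suppose that $F$ preserves an ergodic probability measure $\mu$ and that $\bar\varphi=\int_Y\varphi\,d\mu<\infty$. Let $\mu_X$ be the associated $T$-invariant probability measure (Section~\ref{sec-tower}), and write
\[
\bar v=\int_Xv\,d\mu_X,\qquad \rho_{v,w}(n)=\int_Xv\,w\circ T^n\,d\mu_X-\bar v\bar w .
\]

If $F$ is Gibbs--Markov, $\varphi$ is aperiodic and $\mu(\varphi>n)=O(n^{-(\beta+1)})$ with $\beta>0$, then correlations of H\"older observables are $O(n^{-\beta})$ by Young~\cite{Young99}. Sarig~\cite{Sarig02} and Gou\"ezel~\cite{Gouezel04,GouezelPhD} identified the leading term by operator renewal theory. Their method does not need a Markov structure. It works with the transfer operator $R$ of $F$ and its pieces $R_n=R1_{\{\varphi=n\}}$ on a Banach space. However, its error terms are governed by $\sum_{j>n}\|R_j\|$, which can be much larger than $\mu(\varphi>n)$ and is often hard to estimate; see Hu and Vaienti~\cite{HV}. One way around this is to induce further to a Gibbs--Markov map, when that is possible~\cite{BMT,BT}.

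Melbourne and Terhesiu~\cite{MT} partly separated the roles of the two tails. Their main result~\cite[Theorem~4.2]{MT} bounds $\rho_{v,w}(n)$ for \emph{good} inducing schemes, meaning those that satisfy the usual spectral hypothesis together with
\begin{equation}\label{eq-star}
\sum_{n\ge1}\sum_{j>n}\|R_j\|<\infty. \tag{$*$}
\end{equation}
They recover Young's rate when $\sum_n n^\eps\sum_{j>n}\|R_j\|<\infty$ for some $\eps>0$.

Here we replace both of these conditions by one that is implied by $\sum_n\|R_n\|<\infty$. We then determine, up to constants, the best rate that can be deduced from the two tails.

\subsection{Inducing schemes of type $(\tau,\omega)$}

Let $\cB\subset L^1(Y)$ be a complex Banach space that contains the constants and whose norm satisfies $|x|_1\le\|x\|$. Fix nonincreasing sequences $\tau_n,\omega_n\ge0$, $n\ge0$, with $\sum_n\tau_n<\infty$ and $\omega_n\to0$, and set
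\[
r_n=\sum_{j\ge n}\tau_j .
\]
We write $A\ll B$ if $A\le CB$, and $A\asymp B$ if $A\ll B\ll A$. Unless stated otherwise, constants depend only on the inducing scheme, $\cB$, $\tau$ and $\omega$. Our hypotheses consist of a weak tail bound, a strong tail bound and a spectral condition.
\begin{itemize}
\item[(W)] $\int_{\{\varphi>n\}}|x|\,d\mu\ll\tau_n\|x\|$ for all $n\ge0$ and $x\in\cB$.
\item[(S)] $\|\sum_{j>n}R_jx_j\|\ll\omega_n\sup_j\|x_j\|$ for all $n\ge0$ and all bounded sequences $x_j\in\cB$.
\end{itemize}
The series in (S) converges in $L^1(Y)$ by (W), and its sum is required to lie in $\cB$. In particular, $R(z)=\sum_{j\ge1}R_jz^j$ is bounded on $\cB$ for $z$ in the closed unit disk $\bar\D$.
\begin{itemize}
\item[(H)] The eigenvalue $1$ of $R(1)$ is isolated and algebraically simple, and $I-R(z)$ is invertible for $z\in\bar\D\setminus\{1\}$.
\end{itemize}

\begin{defn}
The inducing scheme has \emph{type $(\tau,\omega)$} if (W), (S) and (H) hold.
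\end{defn}

Condition (H) is hypothesis (H2) of~\cite{MT}. If $\sum_j\|R_j\|<\infty$, then (S) holds with $\omega_n=\sum_{j>n}\|R_j\|$. If $\cB$ is embedded in $L^\infty(Y)$, then (W) is automatic, with $\tau_n=\mu(\varphi>n)$. For other spaces, (W) follows from~\eqref{eq-star} whenever $\|\,|x|\,\|\ll\|x\|$, since $\int_{\{\varphi>n\}}|x|\,d\mu=\sum_{j>n}\int_YR_j|x|\,d\mu$.

\begin{defn}
An observable $v:X\to\C$ is \emph{regular} if
\[
\|v\|=\sup_{\ell\ge0}\,\inf\bigl\{\|x\|:x\in\cB,\ x=v\circ T^\ell\text{ on }\{\varphi>\ell\}\bigr\}<\infty .
\]
\end{defn}

This class contains the exchangeable observables of~\cite{MT}. In all our upper bounds, the inducing scheme has type $(\tau,\omega)$, the observable $v$ is regular, and $w\in L^\infty(X)$.

\subsection{Rates that do not involve the operator tails}

\begin{thm}\label{thm-poly}
For every $p>0$ there is a constant $C>0$ such that
\[
|\rho_{v,w}(n)|\le C\|v\||w|_\infty\max_{1\le j\le n}(j/n)^p\,r_{j-1}\qquad\text{for all $n\ge1$.}
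\]
\end{thm}

The right-hand side tends to zero, so there is always a uniform decay rate; compare~\cite[Theorem~1.4]{MT}. Call a positive nonincreasing sequence $u_n$ \emph{doubling} if $u_n=O(u_{2n})$.

\begin{cor}\label{cor-poly}
Suppose that $\cB$ is embedded in $L^\infty(Y)$.
\begin{itemize}
\item[(a)] If $\sum_{j\ge n}\mu(\varphi>j)=O(u_n)$ with $u_n$ doubling, then $\rho_{v,w}(n)=O(u_n)\|v\||w|_\infty$.
\item[(b)] If $q>0$ and $\varphi\in L^{q+1}(Y)$, then $\sum_nn^{q-1}|\rho_{v,w}(n)|<\infty$.
\end{itemize}
\end{cor}

For such spaces, (H) and $\sum_n\|R_n\|<\infty$ are therefore enough to pass from $\mu(\varphi>n)=O(n^{-(\beta+1)})$ to the rate $n^{-\beta}$, for every $\beta>0$. The leading term also survives.

\begin{thm}\label{thm-asymp}
In the situation of Corollary~\ref{cor-poly}(a),
\[
\rho_{v,w}(n)=\frac1{\bar\varphi}\sum_{\ell\ge0}\int_{\{\varphi>\ell+n\}}(v\circ T^\ell-\bar v)(w\circ T^{\ell+n}-\bar w)\,d\mu+o(u_n)\|v\||w|_\infty .
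\]
In particular, if $\varphi$ is the first return time and $v,w$ are supported in $Y$, then
\[
\rho_{v,w}(n)=\frac{\bar v\bar w}{\bar\varphi}\sum_{j>n}\mu(\varphi>j)+o(u_n).
\]
\end{thm}

The second formula is that of Sarig and Gou\"ezel. It is proved in~\cite{Gouezel04,HV,Sarig02} with explicit error terms, under the assumption that $\sum_{j>n}\|R_j\|$ decays like a summable power of $n$.

\subsection{The optimal rate}

When the return time tails decay faster than polynomially, the operator tails do affect the rate. Set $\eta_n=\omega_n+r_n$ and define
\[
k(\eps)=\min\{n\ge0:r_n\le\eps\},\qquad
b(k)=\max_{1\le j\le k}\frac{j}{\log(e+1/\eta_{j-1})},\qquad b(0)=0,
\]
\begin{equation}\label{eq-N}
N(\eps)=k(\eps)+\int_\eps^\infty b(k(u))\,\frac{du}{u}.
\end{equation}
A term with $\eta_{j-1}=0$ is read as zero. The integrand vanishes for $u\ge r_0$. Our main result is that $N(\eps)$ bounds the time needed for correlations to fall to order $\eps$.

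\begin{thm}\label{thm-main}
There is a constant $C>0$ such that for every $\eps>0$,
\[
|\rho_{v,w}(n)|\le C\eps\,\|v\||w|_\infty\qquad\text{for all $n\ge CN(\eps)$.}
\]
\end{thm}

Only the constants can be improved, whatever the two sequences are. The assumption $\tau_n\le\omega_n$ below reflects the fact that (S) forces $\mu(\varphi>n)\ll\omega_n$.

\begin{thm}\label{thm-opt}
Suppose that $\tau_0=1$ and $0<\tau_n\le\omega_n$ for all $n$. There exists $c>0$ with the following property. Given any sequence $\eps_i\downarrow0$, there is an inducing scheme of type $(\tau,\omega)$, with $\cB$ embedded in $L^\infty(Y)$ and $\mu(\varphi>n)\asymp\tau_n$, and an observable with $\|v\|=|v|_\infty=1$, such that
\begin{equation}\label{eq-opt}
\sup_{n\ge cN(\eps)}|\rho_{v,v}(n)|\ge c\eps
\end{equation}
holds at $\eps=\eps_i$ for infinitely many $i$.

If $r_n=O(\omega_n^\theta)$ for some $\theta>0$, then a single scheme and observable satisfy~\eqref{eq-opt} for all small $\eps$. This is the case whenever $\sum_nn^\delta\tau_n<\infty$ for some $\delta>0$.
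\end{thm}

For instance, there are good inducing schemes with exponential return time tails whose correlations decay no faster than $\exp(-C\sqrt{n\log n})$; see Example~\ref{ex-stretch}.

Section~\ref{sec-strategy} outlines the method. Section~\ref{sec-G} contains the basic operator estimate. In Section~\ref{sec-main} we prove Theorem~\ref{thm-single}, which strengthens~\cite[Theorem~4.2]{MT} in its original form, and then Theorem~\ref{thm-main}. Theorem~\ref{thm-opt} is proved in Section~\ref{sec-opt}. The other results above are derived in Section~\ref{sec-ex}, along with examples. The appendix treats the endpoint $\omega_n\equiv1$ under a Lasota--Yorke hypothesis.

\begin{rmk}
We do not identify the best constant multiplying $N(\eps)$. This makes no difference for polynomial rates. For Young towers with stretched exponential tails, it means that Theorem~\ref{thm-main} is less precise than the estimate in~\cite{GouezelPhD}.
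\end{rmk}

\section{Strategy}\label{sec-strategy}

After the standard passage to a tower, the argument has three steps.
\begin{itemize}
\item[1.] Add the law of conservation of mass to the renewal equation. This removes the singularity at $z=1$ without any differentiability of $R(z)$.
\item[2.] Treat the truncated towers of~\cite{M09,MT} as small perturbations of the new equation. This gives exponential contraction in the norm $\|\;\|$, with a prefactor independent of the truncation height.
\item[3.] Truncate repeatedly, lowering the height as the observable becomes smaller.
\end{itemize}

\subsection{Tower extension}\label{sec-tower}

Let $\Delta=\{(y,\ell):y\in Y,\ 0\le\ell<\varphi(y)\}$, with the measure $\tilde\mu=\mu\times\text{counting}$. The tower map $f$ sends $(y,\ell)$ to $(y,\ell+1)$ if $\ell+1<\varphi(y)$, and to $(Fy,0)$ otherwise. It preserves $\tilde\mu$, and $\mu_X$ is the image of $\tilde\mu/\bar\varphi$ under $(y,\ell)\mapsto T^\ell y$.

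We lift observables to $\Delta$. For any function $v$ on $\Delta$, we define $\|v\|$ as before, with $v(\cdot,\ell)$ in place of $v\circ T^\ell$. On $\Delta$, the norm $|\;|_1$ refers to $\tilde\mu$. By (W), $|v|_1\ll\|v\|$ and hence $\|v-\bar v\|\ll\|v\|$.

The transfer operator $L$ of $f$ is a contraction on $L^1$ and on $L^\infty$, given by
\[
(Lv)(\cdot,0)=\sum_{j\ge1}R_j\,v(\cdot,j-1),\qquad (Lv)(y,\ell)=v(y,\ell-1)\quad(\ell\ge1).
\]
Since
\begin{equation}\label{eq-rho}
|\rho_{v,w}(n)|\le|L^n(v-\bar v)|_1\,|w|_\infty,
\end{equation}
the task is to estimate $|L^nv|_1$ for regular $v$ of mean zero.

\subsection{The renewal equation and conservation of mass}\label{sec-renewal}

Given such a $v$, choose $x_{-\ell}\in\cB$ for $\ell\ge0$ so that $x_{-\ell}=v(\cdot,\ell)$ on $\{\varphi>\ell\}$ and $\|x_{-\ell}\|\le2\|v\|$. Define $x_n=\sum_{j\ge1}R_jx_{n-j}$ for $n\ge1$. By induction,
\[
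(L^nv)(y,\ell)=x_{n-\ell}(y)\qquad\text{for $n\ge0$ and $(y,\ell)\in\Delta$.}
\]
Let $S_\ell x$ be the constant function with value $\int_{\{\varphi>\ell\}}x\,d\mu$, so that $\|S_\ell\|\ll\tau_\ell$. As $L^nv$ has mean zero, $\sum_{\ell\ge0}S_\ell x_{n-\ell}=0$. Adding this to the recurrence gives
\begin{equation}\label{eq-G}
\sum_{j\ge0}G_jx_{n-j}=0\quad(n\ge1),\qquad\text{where}\quad
G(z)=\sum_{j\ge0}G_jz^j=I-R(z)+\sum_{\ell\ge0}S_\ell z^\ell .
\end{equation}
We will see that $G(z)$ is invertible on all of $\bar\D$. In the scalar case, the conservation law appears in the proof of the renewal theorem by Erd\H os, Feller and Pollard~\cite{EFP}. Adding a rank one term to remove an eigenvalue is familiar from the fundamental matrix of a Markov chain~\cite{KS}.

\subsection{Repeated dynamical truncation}\label{sec-trunc}

For $k\ge1$, regard $\Delta'=\{(y,\ell)\in\Delta:\ell<k\}$ as the tower over $F$ with height $\min\{\varphi,k\}$, and let $L'$ be its transfer operator. Functions on $\Delta'$ are extended by zero to $\Delta$. Write $j'=\min\{j,k\}$.

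Let $v'$ be regular, supported in $\Delta'$ and of mean zero. Choose $x_{-\ell}$, $\ell\ge0$, for $v'$ as in Section~\ref{sec-renewal}, and define $x_n$ for $n\ge1$ by the first of the equations
\begin{equation}\label{eq-trunc}
x_n=\sum_{j\ge1}R_jx_{n-j'},\qquad \sum_{\ell<k}S_\ell x_{n-\ell}=0 .
\end{equation}
Then $(L'^nv')(y,\ell)=x_{n-\ell}(y)$ on $\Delta'$. The second equation holds because $L'^nv'$ has mean zero.

A lower truncation gives faster contraction and a larger error. But the error is proportional to the norm of the observable. Once that norm has decreased, we can therefore afford a lower truncation. The integral in~\eqref{eq-N} records the time spent at each height. A similar tradeoff underlies the weak Poincar\'e inequalities of R\"ockner and Wang~\cite{RW}.

\section{Invertibility of $G(z)$}\label{sec-G}

For a power series $A=\sum_{j\ge0}A_jz^j$ whose coefficients are bounded operators on $\cB$, let
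\[
\|A\|_\cA=\sup\Bigl\{\Bigl\|\sum_{j=0}^nA_jx_j\Bigr\|:n\ge0,\ \|x_j\|\le1\Bigr\}.
\]
This norm is submultiplicative, since $\sum_n(AB)_nx_n=\sum_iA_i\sum_jB_jx_{i+j}$, and the series of finite norm form a Banach algebra. Let $\cA$ be the closure of the polynomials. It consists of the series whose tails $\sum_{j>n}A_jz^j$ tend to zero in norm. By (W) and (S), $G\in\cA$.

Let $\xi:\Z\to\cB$ be bounded on each half-line $(-\infty,n]$. For $A\in\cA$, the series $(A*\xi)_n=\sum_{j\ge0}A_j\xi_{n-j}$ converges in $\cB$, with norm at most $\|A\|_\cA\sup_{m\le n}\|\xi_m\|$. The identity $(AB)*\xi=A*(B*\xi)$ holds for polynomials, and hence on $\cA$. The aim of this section is the following estimate.

\begin{lemma}\label{lem-G}
There exists $\Gamma\in\cA$ with $\Gamma G=I$. Consequently, for every $\xi$ as above and every $n\in\Z$,
\[
\|\xi_n\|\le\|\Gamma\|_\cA\sup_{m\le n}\|(G*\xi)_m\| .
\]
\end{lemma}

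It is the combination of the next two propositions.

\begin{prop}
The operator $G(z)$ is invertible for every $z\in\bar\D$.
\end{prop}

\begin{proof}
By (H), $I-R(z)$ is Fredholm of index zero for all $z\in\bar\D$. The same is true of $G(z)$, which differs from it by an operator of rank at most one. So it is enough to prove injectivity.

Suppose that $G(z)x=0$. Then $(I-R(z))x=-M$, where $M$ is the constant $\sum_\ell z^\ell\int_{\{\varphi>\ell\}}x\,d\mu$. Integrating,
\[
-M=\int_Y(1-z^\varphi)x\,d\mu=(1-z)M .
\]
Since $z\ne2$, we obtain $M=0$ and $R(z)x=x$. If $z\ne1$, then $x=0$ by (H). If $z=1$, then $x$ is constant by (H), and $0=M=\bar\varphi x$.
\end{proof}

The second ingredient is a Wiener lemma. For absolutely summable coefficients it is due to Bochner and Phillips~\cite{BP}, and such lemmas are standard in operator renewal theory~\cite{GouezelPhD}. The argument of~\cite{BP} also applies to $\cA$.

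\begin{prop}
If $A\in\cA$ and $A(z)$ is invertible for all $z\in\bar\D$, then $A$ has a left inverse in $\cA$.
\end{prop}

\begin{proof}
If not, then $A$ lies in a maximal left ideal $\mathfrak m$, which is closed. The quotient $E=\cA/\mathfrak m$ is a nonzero Banach $\cA$-module whose only submodules are $0$ and $E$.

The central element $zI$ acts on $E$ as an operator $Z$ of norm at most one. Take $z_0\in\bar\D$ in the spectrum of $Z$. The kernel and range of $Z-z_0$ are submodules, and $Z-z_0$ is not bijective. Hence $Z=z_0$.

It follows that each polynomial $B$ acts on $E$ in the same way as the constant series $B(z_0)$. By continuity this holds for all $B\in\cA$. Therefore $A$ acts invertibly. This is a contradiction, since $A$ annihilates the nonzero vector $I+\mathfrak m$.
\end{proof}

\section{Truncated towers and the main result}\label{sec-main}

\subsection{Estimates at one truncation height}

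For $k\ge1$ and $a>0$, let
\[
\Lambda(k,a)=\sum_{j=0}^{k-1}\bigl\{(e^a-1)e^{aj}\omega_j+(e^{aj}-1)\tau_j\bigr\}.
\]

\begin{lemma}\label{lem-gap}
There exist $k_0\ge2$ and $\delta_0>0$ such that if $k\ge k_0$ and $\Lambda(k,a)\le\delta_0$, then the sequence in~\eqref{eq-trunc} satisfies $\|x_n\|\ll e^{-an}\|v'\|$ for all $n\ge0$. The implied constant is independent of $k$ and $a$.
\end{lemma}

\begin{proof}
Let $\xi_n=e^{a\max\{n,0\}}x_n$ and $M_n=\sup_{m\le n}\|\xi_m\|<\infty$. For $n\le0$ we have $\|(G*\xi)_n\|\ll\|v'\|$.

Fix $n\ge1$ and set $\beta_j=e^{a\min\{j,n\}}$. Multiplying~\eqref{eq-trunc} by $e^{an}$ gives
\begin{equation}\label{eq-xi}
\xi_n=\sum_{j\ge1}\beta_{j'}R_j\xi_{n-j'},\qquad\sum_{\ell<k}\beta_\ell S_\ell\xi_{n-\ell}=0 .
\end{equation}
Hence $(G*\xi)_n=E_1+E_2+E_3+E_4$, where
\begin{align*}
E_1&=\sum_{j\ge1}(\beta_{j'}-1)R_j\xi_{n-j'}, &
E_2&=\sum_{j>k}R_j(\xi_{n-k}-\xi_{n-j}),\\
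E_3&=\sum_{\ell<k}(1-\beta_\ell)S_\ell\xi_{n-\ell}, &
E_4&=\sum_{\ell\ge k}S_\ell\xi_{n-\ell}.
\end{align*}
Summation by parts yields
\[
E_1=\sum_{i=0}^{k-1}(\beta_{i+1}-\beta_i)\sum_{j>i}R_j\xi_{n-j'},\qquad 0\le\beta_{i+1}-\beta_i\le(e^a-1)e^{ai}.
\]
By (S) and the bound $\|S_\ell\|\ll\tau_\ell$,
\[
\|E_1\|+\|E_3\|\ll\Lambda(k,a)M_n,\qquad\|E_2\|\ll\omega_kM_n,\qquad\|E_4\|\ll r_kM_n .
\]
Since $M_n$ is nondecreasing, Lemma~\ref{lem-G} now gives
\[
M_n\le C\|v'\|+C\{\Lambda(k,a)+\omega_k+r_k\}M_n
\]
for all $n$, with $C$ independent of $k$ and $a$. Choose $\delta_0$ and $k_0$ so that $C(\delta_0+\omega_{k_0}+r_{k_0})\le\frac12$. Then $M_n\le2C\|v'\|$.
\end{proof}

\begin{lemma}\label{lem-split}
Let $k\ge k_0$, $\Lambda(k,a)\le\delta_0$ and $n\ge1$. If $v$ is regular with mean zero, then $L^nv=v^\sharp+v^\flat$, where $v^\sharp$ is regular with mean zero and
\[
\|v^\sharp\|\ll e^{-a(n-k)}\|v\|,\qquad|v^\sharp|_1\ll e^{-an}\|v\|,\qquad|v^\flat|_1\ll(r_k+k\tau_k)\|v\| .
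\]
If $v$ is bounded, then also $|v^\flat|_1\ll\{\sum_{j>k}\mu(\varphi>j)+n\mu(\varphi>k)\}|v|_\infty$.
\end{lemma}

\begin{proof}
Let $v'=1_{\Delta'}(v-\kappa)$, where $\kappa$ is the average of $v$ over $\Delta'$. Then $\|v'\|\ll\|v\|$ and $|v'|_\infty\le2|v|_\infty$. Since $v$ has mean zero, $|v-v'|_1\le2\int_{\Delta\setminus\Delta'}|v|\,d\tilde\mu$.

Put $v^\sharp=L'^nv'$. By Lemma~\ref{lem-gap}, $\|x_m\|\ll e^{-am}\|v\|$ for all $m\in\Z$. Thus $\|v^\sharp\|\le\max_{\ell<k}\|x_{n-\ell}\|\ll e^{-a(n-k)}\|v\|$. Also, by (W),
\[
|v^\sharp|_1\ll\sum_{\ell<k}\tau_\ell e^{-a(n-\ell)}\|v\|\le(\delta_0+r_0)e^{-an}\|v\| .
\]

If $g$ is supported in $\Delta'$, then $Lg$ and $L'g$ differ only in the treatment of the points $(y,k-1)$ with $\varphi(y)>k$. So $|Lg-L'g|_1\le2\int_{\{\varphi>k\}}|g(\cdot,k-1)|\,d\mu$. From
\[
v^\flat=L^n(v-v')+\sum_{m=0}^{n-1}L^{n-1-m}(L-L')L'^mv'
\]
we obtain
\[
|v^\flat|_1\le2\int_{\Delta\setminus\Delta'}|v|\,d\tilde\mu+2\sum_{m=0}^{n-1}\int_{\{\varphi>k\}}|(L'^mv')(\cdot,k-1)|\,d\mu .
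\]
The estimate for bounded $v$ follows because $|L'^mv'|_\infty\le2|v|_\infty$.

In general, (W) gives $|v^\flat|_1\ll r_k\|v\|+\tau_k\sum_{m>-k}\|x_m\|$. Fix $c>0$ with $(e^c-1)(\omega_0+r_0)\le\delta_0$. Then $\Lambda(k,c/k)\le\delta_0$, so Lemma~\ref{lem-gap} also applies with $c/k$ in place of $a$. Hence $\sum_{m>-k}\|x_m\|\ll k\|v\|$.
\end{proof}

Together with~\eqref{eq-rho}, this gives the following result.

\begin{thm}\label{thm-single}
If $k\ge k_0$ and $\Lambda(k,a)\le\delta_0$, then for all $n\ge1$,
\begin{align*}
|\rho_{v,w}(n)|&\ll\|v\||w|_\infty\,(r_k+k\tau_k+e^{-an}),\\
|\rho_{v,w}(n)|&\ll|v|_\infty|w|_\infty\Bigl(\sum_{j>k}\mu(\varphi>j)+n\mu(\varphi>k)\Bigr)+\|v\||w|_\infty\,e^{-an}.
\end{align*}
\end{thm}

\begin{rmk}
To compare with~\cite[Theorem~4.2]{MT}, assume~\eqref{eq-star} and $\varphi\not\equiv1$. Take $\tau_n=\omega_n=\sum_{j>n}\|R_j\|$, and write $\mathcal S_q(k,a)=\sum_{j=1}^k\omega_jj^qe^{aj}$. That theorem requires $a^r\mathcal S_r(k,a)\to0$ for some $r\in(0,1]$. This forces $a\to0$ and $\Lambda(k,a)\ll a+a^r\mathcal S_r(k,a)\to0$. Its conclusion is our second estimate with an extra factor in the last term, namely $\mathcal S_q(k,a)$ if $\cB$ is embedded in $L^\infty(Y)$ and $k^2e^{2ka}$ otherwise. Theorem~\ref{thm-single} removes this factor whenever (W) holds.

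If (W) fails, then~\eqref{eq-star} still gives $\|S_\ell\|\ll\omega_\ell$, which is all that Lemmas~\ref{lem-G} and~\ref{lem-gap} use. The bound $|v^\sharp|_1\le\sum_{\ell<k}\|x_{n-\ell}\|$ then gives the second estimate with the factor $ke^{ka}$.
\end{rmk}

\subsection{Lowering the truncation height}

The function $b$ is nondecreasing, and for integers $m,k\ge1$,
\begin{equation}\label{eq-b}
0<b(k)\le k,\qquad b(mk)\le m\,b(k).
\end{equation}
For the last inequality, compare the term with index $j\le mk$ to the term with index $\lceil j/m\rceil$, using that $\eta$ is nonincreasing.

\begin{prop}\label{prop-step}
There exists $C>0$ with the following property. Let $d\ge1$ be an integer, let $\theta\in(0,1]$, and let $n\ge C\{d+b(d)\log(1/\theta)\}$. If $v$ is regular with mean zero, then $L^nv=v^\sharp+v^\flat$, where $v^\sharp$ has mean zero,
\[
\|v^\sharp\|\le\theta\|v\|\qquad\text{and}\qquad|v^\flat|_1\le Cr_d\|v\| .
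\]
\end{prop}

\begin{proof}
Take $k=k_0d$ and $a=c/b(k)$, where $c\in(0,\frac12]$. For $1\le j\le k$, the definition of $b$ gives $e+1/\eta_{j-1}\ge e^{j/b(k)}$, and therefore $\eta_{j-1}\le(e\eta_0+1)e^{-j/b(k)}$. Writing $e^{aj}-1=(e^a-1)\sum_{i<j}e^{ai}$, we find
\[
\Lambda(k,a)\le(e^a-1)\sum_{j=0}^{k-1}\eta_je^{aj}\le a\sum_{j=1}^k\eta_{j-1}e^{aj}
\le(e\eta_0+1)\,a\sum_{j\ge1}e^{-j/(2b(k))}\le2c(e\eta_0+1).
\]
Fix $c$ so that this is at most $\delta_0$, and apply Lemma~\ref{lem-split}.

Since $k\le2(k-d)$, we have $k\tau_k\le2(r_d-r_k)$. Thus $r_k+k\tau_k\le2r_d$, which gives the bound for $v^\flat$. Next, $\|v^\sharp\|\le C_1e^{-a(n-k)}\|v\|$ for some constant $C_1\ge1$. This is at most $\theta\|v\|$ once $n\ge k+c^{-1}b(k)\log(C_1/\theta)$. By~\eqref{eq-b}, this threshold is $\ll d+b(d)\log(1/\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may suppose that $v$ has mean zero. As $|L^nv|_1\le|v|_1\ll\|v\|$, we may also suppose that $\eps<r_0$, so $k(\eps)\ge1$. Let $I\ge0$ be the least integer with $2^I\ge k(\eps)$. Set $\eps_{-1}=r_0$ and
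\[
\eps_i=\max\{r_{2^i},\eps\},\qquad\theta_i=\tfrac12\,\eps_i/\eps_{i-1}\qquad(0\le i\le I).
\]
The sequence $\eps_i$ is nonincreasing, and $\eps_I=\eps$.

Starting from $v_{I+1}=v$, apply Proposition~\ref{prop-step} for $i=I,I-1,\dots,0$, with $d=2^i$ and $\theta=\theta_i$. We obtain integers $n_i\ll2^i+b(2^i)\log(1/\theta_i)$ and decompositions
\[
L^{n_i}v_{i+1}=v_i+v_i^\flat,\qquad\|v_i\|\le\theta_i\|v_{i+1}\|,\qquad|v_i^\flat|_1\ll\eps_i\|v_{i+1}\|,
\]
where each $v_i$ has mean zero. The product of the $\theta_i$ telescopes, so
\[
\|v_{i+1}\|\le2^{i-I}(\eps/\eps_i)\|v\|\qquad(-1\le i\le I).
\]
Hence $|v_i^\flat|_1\ll2^{i-I}\eps\|v\|$ and $|v_0|_1\ll\eps\|v\|$. Since $L$ contracts $L^1$,
\[
|L^nv|_1\le|v_0|_1+\sum_{i=0}^I|v_i^\flat|_1\ll\eps\|v\|\qquad\text{for all }n\ge\sum_{i=0}^In_i .
\]

It remains to bound the total time. Let $\eps_i<u<\eps_{i-1}$. If $i\ge1$, then $u<r_{2^{i-1}}$, so $k(u)>2^{i-1}$. If $i=0$, then $k(u)\ge1$. In both cases $b(2^i)\le2b(k(u))$ by~\eqref{eq-b}. Therefore
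\[
\sum_{i=0}^In_i\ll\sum_{i=0}^I\Bigl(2^i+b(2^i)\int_{\eps_i}^{\eps_{i-1}}\frac{du}u\Bigr)\le4k(\eps)+2\int_\eps^{r_0}b(k(u))\,\frac{du}u\le4N(\eps).
\]
Now apply~\eqref{eq-rho}.
\end{proof}

\section{Optimality}\label{sec-opt}

Throughout this section, $\tau_0=1$ and $0<\tau_n\le\omega_n$. In each example $X$ is the tower itself and $T=f$.

Define $b_\omega$ and $b_r$ in the same way as $b$, using $\omega$ and $r$ respectively in place of $\eta$. For $0<\eps<r_0$, let
\[
N_\omega(\eps)=k(\eps)+\int_\eps^{r_0}b_\omega(k(u))\,\frac{du}u,\qquad N_r(\eps)=b_r(k(\eps))\log(r_0/\eps).
\]
Since $\log(e+t/2)\ge\frac12\log(e+t)$ for $t\ge0$, we have $b\le2\max\{b_\omega,b_r\}$. Thus
\begin{equation}\label{eq-NN}
N\le2N_\omega+2N_r .
\end{equation}
We account for the two terms by two different constructions.

\subsection{Clusters of long returns}

\begin{prop}\label{prop-ladder}
There is a scheme of type $(\tau,\omega)$, with $\|\;\|=|\;|_\infty$ on $\cB$ and $\frac14\tau_n\le\mu(\varphi>n)\le\tau_n$, and an observable with $\|v\|=|v|_\infty=1$, such that
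\[
\rho_{v,v}(n)\ge\eps/(8r_0)\qquad\text{whenever $0<\eps<r_0$ and $1\le n\le N_\omega(\eps)/8$.}
\]
\end{prop}

\begin{proof}
\emph{Step 1: construction.}
Let $\sigma_j=\log(e+1/\omega_{j-1})$ and $\kappa(u)=\#\{j\ge0:\tau_j\ge u\}$. Put $p_0=1$. For $i\ge1$, let $j_i$ be the largest maximiser of $j/\sigma_j$ over $1\le j\le\kappa(p_{i-1})$, and set
\[
q_i=e^{-\sigma_{j_i}},\qquad p_i=q_ip_{i-1},\qquad J_i=j_1+\dots+j_i,\qquad J_0=0 .
\]
The sequences $\sigma_j$ and $j_i$ are nondecreasing, and
\begin{equation}\label{eq-q}
q_i\le\min\{e^{-1},\omega_{j_i-1}\},\qquad p_{i-1}\le\tau_{j_i-1}.
\end{equation}

We build a stationary Markov chain with two families of states. For $i\ge1$, the state $i$ has mass $p_i$ and return time $j_i$. For $j\ge1$, the state $j^*$ has return time $j$ and mass $p_j^*$. Here $p_j^*=\frac14(\tau_{j-1}-\tau_j)$ for $j\ge2$, and $p_1^*$ is the remaining mass, so that $p_1^*\ge1-\frac1{e-1}-\frac14>\frac16$. States of mass zero are discarded.

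Call the state $1$ and all the states $j^*$ \emph{terminal}, and let $Z>\frac16$ be their total mass. From $i\ge2$, the chain moves to $i-1$. From a terminal state, it moves to $i$ with probability $(p_i-p_{i+1})/Z$ and to $j^*$ with probability $p_j^*/Z$. The given masses are stationary. Finally, attach a sign $\pm1$ to each state. The sign is kept in the moves from $i\ge2$ to $i-1$, and is redrawn by an independent fair coin on leaving a terminal state.

Let $F$ be the one-sided shift of this irreducible chain, with its stationary measure $\mu$. Let $\varphi$ be the return time of the current state. Let $\cB$ consist of the bounded functions of the current state and sign, with the supremum norm.

\emph{Step 2: the hypotheses.}
For $n\ge1$, the states $j^*$ contribute $\frac14\tau_n$ to $\mu(\varphi>n)$. If $i$ is the first index with $j_i>n$, the other states contribute at most $p_{i-1}/(e-1)\le\tau_n/(e-1)$, by~\eqref{eq-q}. So $\frac14\tau_n\le\mu(\varphi>n)\le\tau_n$. In particular, (W) holds and $\bar\varphi\le r_0$.

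Writing $\langle x\rangle$ for the average of $x$ over the terminal states,
\begin{equation}\label{eq-R}
(Rx)(i,\pm)=q_{i+1}\,x(i+1,\pm)+(1-q_{i+1})\langle x\rangle,\qquad(Rx)(j^*,\pm)=\langle x\rangle .
\end{equation}
By~\eqref{eq-q}, $R1_{\{\varphi>n\}}\le\omega_n+6\tau_n\le7\omega_n$ pointwise. This gives (S).

By~\eqref{eq-R}, $R(z)$ is the sum of an operator of rank at most one and an operator of norm at most $e^{-1}$. Its spectrum outside the closed disk of radius $e^{-1}$ therefore consists of isolated eigenvalues of finite multiplicity. Suppose that $R(z)x=x\ne0$ with $z\in\bar\D$. Then
\[
\int_Y|z^\varphi x-x\circ F|^2\,d\mu=\int_Y|z^\varphi x|^2\,d\mu-\int_Y|x|^2\,d\mu\le0,
\]
so $x\circ F=z^\varphi x$. Every signed state can follow $(1^*,+)$, so $x$ is constant and $z=1$. As $\|R\|=1$, the eigenvalue $1$ has no Jordan block. This proves (H).

\emph{Step 3: the correlations.}
Let $v$ be the sign of the current state, on all levels of the tower. Then $\rho_{v,v}(n)$ is the probability that the sign is not redrawn during $n$ iterates of $f$. A point at level $\ell$ above $j^*$ has this property exactly when $j-\ell>n$. A point at level $\ell$ above $i$ has it exactly when $J_i-\ell>n$. As $i\le I$ and $\ell<j_i$ vary, $J_i-\ell$ takes each of the values $1,\dots,J_I$ once, and $p_i\ge p_I$. Hence
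\begin{equation}\label{eq-low}
\bar\varphi\,\rho_{v,v}(n)\ge\tfrac14r_n+p_I(J_I-n)^+\qquad\text{for all $n\ge1$ and $I\ge0$.}
\end{equation}

\emph{Step 4: comparison with $N_\omega$.}
Given $\eps\in(0,r_0)$, choose $s\in(0,1)$ with $\sum_j\min\{\tau_j,s\}=\eps$. Let $d=\kappa(s)$, so that $\eps=ds+r_d$. Choose $I\ge0$ with $p_{I+1}<s\le p_I$.

For $u\ge s$ we have $r_{\kappa(u)}\le\sum_j\min\{\tau_j,u\}\le\eps u/s$. That is, $k(\eps u/s)\le\kappa(u)$. Since $\kappa(u)=0$ for $u>1$,
\[
N_\omega(\eps)\le d+\int_s^1b_\omega(\kappa(u))\,\frac{du}u .
\]
For $1\le i\le I$, the interval $[p_i,p_{i-1}]$ contributes at most
\[
b_\omega(\kappa(p_i))\,\sigma_{j_i}=j_{i+1}\sigma_{j_i}/\sigma_{j_{i+1}}\le j_{i+1}
\]
to the integral. These contributions total at most $J_I+d$, because $j_{I+1}\le d$. Next, $b_\omega(d)=j/\sigma_j$ for some $j$ with $j_{I+1}\le j\le d$. So $[s,p_I]$ contributes at most $b_\omega(d)\sigma_{j_{I+1}}\le d$. Altogether,
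\[
N_\omega(\eps)\le J_I+3d\le4\max\{J_I,d\}.
\]

Let $1\le n\le N_\omega(\eps)/8$, so that $n\le d/2$ or $n\le J_I/2$. We have $\tau_j\ge s$ for $j<d$ and $\tau_j<s$ for $j\ge d$. Hence, whether or not $n\le d$,
\[
r_n\ge r_d+s(d-n)=\eps-sn .
\]
If $n\le d/2$, then $r_n\ge\eps/2$. If $n\le J_I/2$, then $r_n+p_I(J_I-n)\ge\eps$. In both cases~\eqref{eq-low} gives $\bar\varphi\,\rho_{v,v}(n)\ge\eps/8$.
\end{proof}

\subsection{Independent returns}

For $\lambda\in\mathcal I=[\frac18,\frac14]$, let $F$ be the Bernoulli shift whose symbols are independent return times with
\[
\mu(\varphi>n)=\lambda\tau_n/r_0\qquad(n\ge1).
\]
Take $\cB$ to be the constants, on which $R_j$ is multiplication by $\mu(\varphi=j)$. Since $\mu(\varphi=1)>0$, this scheme has type $(\tau,\omega)$. Let $v$ be the indicator of the base of the tower.

The correlations of $v$ are given by an alternating series. We rule out cancellation by varying $\lambda$. Let $\nu$ be harmonic measure for the slit disk $\{|\lambda|<\frac12\}\setminus\mathcal I$, seen from $-\frac14$, and let $\alpha=\nu(\mathcal I)>0$.

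\begin{prop}\label{prop-iid}
There exists $A\ge1$, depending only on $\tau$, with the following property. If $0<\eps<r_0$ and $N_r(\eps)>Ak(\eps)$, then for some $n\ge N_r(\eps)/(3A)$,
\[
\nu\bigl\{\lambda\in\mathcal I:|\rho_{v,v}(n)|\ge\eps/(2r_0)\bigr\}\ge\alpha/2 .
\]
\end{prop}

\begin{proof}
Let $U_n$ be the probability that an orbit starting in the base is in the base at time $n$. The renewal equation reads $\sum_nU_nz^n=\{(1-z)Q(z)\}^{-1}$, where $Q(z)=1+(\lambda/r_0)\sum_{i\ge1}\tau_iz^i$ and $Q(1)=\bar\varphi\le2$. Expanding $1/Q$ as a geometric series gives
\[
\bar\varphi\,\rho_{v,v}(n)=U_n-1/\bar\varphi=-H_n(\lambda),
\]
where
\[
H_n(\lambda)=\sum_{m\ge1}(-\lambda/r_0)^m\sum_{\substack{i_1,\dots,i_m\ge1\\ i_1+\dots+i_m>n}}\tau_{i_1}\cdots\tau_{i_m}.
\]
The function $H_n$ is analytic for $|\lambda|<1$, and $|H_n|\le1$ for $|\lambda|\le\frac12$. At $\lambda=-\frac14$ all its terms are positive.

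Choose $j\le k(\eps)$ with $b_r(k(\eps))=j/\log(e+1/r_{j-1})$. Set
\[
d=\max\{j-1,1\},\qquad\chi=\log(4r_0/r_d),\qquad m=\Bigl\lfloor\frac{\alpha\log(r_0/\eps)}{2\chi}\Bigr\rfloor .
\]
Since $r_d\ge(r_1/r_0)r_{j-1}$, we have $\chi\ll\log(e+1/r_{j-1})$. Hence $N_r(\eps)\le\frac12Aj(m+1)$ for a constant $A\ge1$ depending only on $\tau$. If $N_r(\eps)>Ak(\eps)$, then $m\ge2$, and $n=md-1$ satisfies $n\ge j(m+1)/6\ge N_r(\eps)/(3A)$.

Keeping only the terms with $m$ indices, all at least $d$, we get $H_n(-\frac14)\ge e^{-m\chi}\ge(\eps/r_0)^{\alpha/2}$. Since $\log|H_n|$ is subharmonic, and nonpositive for $|\lambda|\le\frac12$,
\[
\tfrac12\alpha\log(\eps/r_0)\le\int\log|H_n|\,d\nu\le\nu\{\lambda\in\mathcal I:|H_n(\lambda)|<\eps/r_0\}\,\log(\eps/r_0).
\]
As $\log(\eps/r_0)<0$, the set on the right has measure at most $\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-opt}]
Note that $N_\omega(\eps)\ge k(\eps)\to\infty$ as $\eps\to0$.

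Suppose first that $N_r(\eps_i)\le AN_\omega(\eps_i)$ for infinitely many $i$. For these $i$,~\eqref{eq-NN} gives $N(\eps_i)\le4AN_\omega(\eps_i)$. Then~\eqref{eq-opt} follows from Proposition~\ref{prop-ladder} with $n=\lfloor N_\omega(\eps_i)/8\rfloor$.

Otherwise, for all large $i$ we have $N_r(\eps_i)>Ak(\eps_i)$ and $N(\eps_i)\le4N_r(\eps_i)$. For each such $i$, Proposition~\ref{prop-iid} gives a set of parameters of measure at least $\alpha/2$ for which~\eqref{eq-opt} holds at $\eps_i$. As $\nu$ is finite, some $\lambda$ belongs to infinitely many of these sets.

If $r_n=O(\omega_n^\theta)$, then $\log(e+1/\omega_n)\ll\log(e+1/\eta_n)$. So $N\ll N_\omega$, and Proposition~\ref{prop-ladder} gives~\eqref{eq-opt} for all small $\eps$. Finally, if $\sum_nn^\delta\tau_n<\infty$, then $r_n\ll M\tau_n+M^{-\delta}$ for every $M\ge1$. Taking $M=\tau_n^{-1/2}$ gives $r_n=O(\omega_n^\theta)$ with $\theta=\frac12\min\{\delta,1\}$.
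\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Calculations for arbitrary operator tails}

Discarding all information about $\omega$ in Theorem~\ref{thm-main} leaves a simple formula. For $\eps,t>0$, let
\[
\Sigma(\eps)=\sum_{j\ge0}\log^+(r_j/\eps),\qquad\Phi(t)=\sup_{k\ge1}\,(e^{-t}r_0r_1\cdots r_{k-1})^{1/k}.
\]
Since $\Sigma(\eps)=\max_{k\ge0}\sum_{j<k}\log(r_j/\eps)$, the number $\Phi(t)$ is the solution $\eps$ of $\Sigma(\eps)=t$.

\begin{cor}\label{cor-Phi}
There exists $c>0$ such that $|\rho_{v,w}(n)|\ll\|v\||w|_\infty\,\Phi(cn)$ for all $n\ge1$.
\end{cor}

\begin{proof}
We have $b(k)\le k$, $\int_\eps^\infty k(u)\,du/u=\Sigma(\eps)$ and $k(e\eps)\le\Sigma(\eps)$. Hence $N(e\eps)\le2\Sigma(\eps)$. Take $\eps=\Phi(cn)$ with $c$ small, and apply Theorem~\ref{thm-main} at $e\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
Let $\delta=\min\{1,c/p\}$ and $\eps=\delta^{-p}\max_{1\le j\le n}(j/n)^pr_{j-1}$. Then $r_{j-1}/\eps\le\max\{1,\delta n/j\}^p$ for all $j\ge1$. Hence
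\[
\Sigma(\eps)\le p\sum_{j\ge1}\log^+(\delta n/j)\le p\delta n\le cn,
\]
so $\Phi(cn)\le\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-poly}]
Take $\tau_n=\mu(\varphi>n)$. In part (a), the doubling property provides $p>0$ such that $r_{j-1}=O((n/j)^pu_n)$ uniformly for $1\le j\le n$. Now apply Theorem~\ref{thm-poly}.

In part (b), take $p=q+1$. By monotonicity, $j^pr_{j-1}\le p\sum_{i\le j}i^qr_{i-1}$. So, with constants depending also on $q$, $v$ and $w$,
\[
\sum_nn^{q-1}|\rho_{v,w}(n)|\ll\sum_nn^{-2}\sum_{i\le n}i^qr_{i-1}\ll\sum_ii^{q-1}r_{i-1}\ll\int_Y\varphi^{q+1}\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-asymp}]
Take $\tau_n=\mu(\varphi>n)$, and allow constants to depend on the sequence $u_n$. Note that $n\tau_{\lceil n/2\rceil}\ll r_{\lfloor n/4\rfloor}\ll u_n$.

For the first formula, we may suppose that $\bar v=\bar w=0$ and $\|v\|,|w|_\infty\le1$. Let $x_m$ be the untruncated sequence from Section~\ref{sec-renewal}. By~\eqref{eq-G} and Lemma~\ref{lem-G}, $x_m=\sum_{i\ge m}\Gamma_i(G*x)_{m-i}$ for $m\ge1$. The tails of $\Gamma$ tend to zero in $\cA$, so $\|x_m\|\le\gamma_m$ for a sequence $\gamma_m\downarrow0$ independent of $v$.

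Fix $\delta\in(0,\frac14)$. Let $d=\lfloor\delta n\rfloor$ and $g=L^{n-d}v$. Then $|g|_\infty\ll1$ and $\bar\varphi\,\rho_{v,w}(n)=\int_\Delta g\,w\circ f^d\,d\tilde\mu$. Split the integral over
\[
\Delta_1=\{\ell<n-2d\},\qquad\Delta_2=\{\ell\ge n-d,\ \varphi(y)>\ell+d\},\qquad\Delta_3=\Delta\setminus(\Delta_1\cup\Delta_2).
\]
We have $\|1_{\Delta_1}g\|\le\gamma_d$. Since $\bar w=0$, Corollary~\ref{cor-poly}(a), applied on the tower, shows that $\Delta_1$ contributes $O(\gamma_du_d)$. For fixed $\delta$, this is $o(u_n)$.

On $\Delta_2$ we have $g(y,\ell)=v(y,\ell-n+d)$ and $f^d(y,\ell)=(y,\ell+d)$. So $\Delta_2$ contributes exactly
\[
\sum_{\ell\ge0}\int_{\{\varphi>\ell+n\}}v(y,\ell)\,w(y,\ell+n)\,d\mu(y).
\]
Finally,
\[
\tilde\mu(\Delta_3)\le d\tau_{n-2d}+\sum_{\ell\ge n-d}(\tau_\ell-\tau_{\ell+d})\le2d\tau_{\lceil n/2\rceil}\ll\delta u_n .
\]
Letting $n\to\infty$ and then $\delta\to0$ proves the first formula.

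For the second formula, the term $\ell=0$ is $O(\tau_n)=O(u_n/n)$. In every other term the integrand equals $\bar v\bar w$.
\end{proof}

\subsection{Calculations for rapidly decaying return times}

\begin{example}[Exponential and stretched exponential tails]\label{ex-stretch}
Let $\tau_n=e^{-n^\gamma}$ with $0<\gamma\le1$, and write $t=\log(1/\eps)$. Then $k(\eps)\asymp t^{1/\gamma}$ as $\eps\to0$.

If $\omega_n=e^{-n^\sigma}$ with $0<\sigma\le\gamma$, then $b(k)\asymp k^{1-\sigma}$ and $N(\eps)\asymp t^{(1+\gamma-\sigma)/\gamma}$. The rate is
\[
\exp\{-cn^{\gamma/(1+\gamma-\sigma)}\}.
\]
If $\omega_n\asymp(n+1)^{-p}$ with $p>0$, then $b(k)\asymp k/\log(k+1)$ and $N(\eps)\asymp t^{(1+\gamma)/\gamma}/\log t$. The rate is
\[
\exp\{-c(n\log n)^{\gamma/(1+\gamma)}\}.
\]
In both cases Proposition~\ref{prop-ladder} gives a scheme with a lower bound of the same form, for all large $n$. When $p>2$, that scheme satisfies~\eqref{eq-star}, because $\|R_n\|\ll\omega_{n-1}$. So the stretched exponential and exponential rates known for Young towers do not extend to all good inducing schemes.
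\end{example}

\subsection{Rychlik maps}

Let $X=[0,1]$ and let $Y$ be a subinterval, partitioned up to a null set into countably many intervals $A$. Suppose that on each $A$ the return time is constant, the maps $T^\ell$ are monotone for $\ell<\varphi$, and $F$ is a $C^1$ diffeomorphism onto its image. Suppose that $g=1/|F'|$ satisfies the summability condition of Rychlik~\cite{Rychlik},
\[
\sum_A(\sup\nolimits_Ag+\var_Ag)<\infty .
\]
Induced maps of this kind arise for interval maps with critical points and singularities~\cite{ALV,LM}. Suppose also that $\varphi$ is Lebesgue integrable and that $\mu$ has a density $h\in\BV(Y)$.

Adapting~\cite[Section~5.3]{MT}, let $\cB$ consist of the functions with $\|x\|=\sup_A\|1_Ahx\|_{\BV}<\infty$, where $\|\;\|_{\BV}$ is the sum of the supremum norm and the variation. Then (W) holds with $\tau_n=\Leb(\varphi>n)$. Every $v\in\BV(X)$ is regular, since composition with a monotone map does not increase variation. Moreover,
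\[
h\,R(1_Ax)=1_{FA}\,(ghx)\circ(F|_A)^{-1},
\]
so $\|R1_A\|\ll\sup_Ag+\var_Ag$. Thus $\sum_n\|R_n\|<\infty$ follows from Rychlik's condition alone.

Whenever (H) holds, Theorem~\ref{thm-poly} now shows that $\Leb(\varphi>n)=O(n^{-(\beta+1)})$ implies the rate $n^{-\beta}$ for observables of bounded variation. No relation between the size of $g$ and the return time has to be checked.

\appendix
\section{Operator tails that do not decay}

The assumption $\omega_n\to0$ can be exchanged for a Lasota--Yorke inequality. In the resulting class, the bound of Corollary~\ref{cor-Phi} is optimal for every return time tail.

\begin{thm}
Suppose that (W) holds, that the unit ball of $\cB$ is relatively compact in $L^1(Y)$, and that $f$ is exact. Suppose that there are constants $\theta<1$ and $C_0>0$ such that
\begin{equation}\label{eq-LY}
\Bigl\|\sum_{j\ge1}R_jx_j\Bigr\|\le\theta\sup_j\|x_j\|+C_0\sup_j|x_j|_1
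\end{equation}
for all bounded sequences $x_j\in\cB$. Then Theorem~\ref{thm-main} holds with $\omega_n\equiv1$. Hence so do Theorem~\ref{thm-poly} and Corollaries~\ref{cor-poly} and~\ref{cor-Phi}.

Conversely, if $\tau_0=1$ and $\tau_n>0$ for all $n$, then there is such a scheme with $\mu(\varphi>n)\asymp\tau_n$, and an observable with $\|v\|=|v|_\infty=1$, for which $\rho_{v,v}(n)\ge\Phi(16n)/(8r_0)$ for all $n\ge1$.
\end{thm}

\begin{proof}
By~\eqref{eq-LY}, (S) holds with $\omega_n\equiv1$. In the proof of Theorem~\ref{thm-main}, the conditions (H) and $\omega_n\to0$ were used only to obtain Lemma~\ref{lem-gap}. So it is enough to prove that lemma again.

We claim that for each $\eps>0$ there exists $C_\eps$ such that
\begin{equation}\label{eq-weak}
|\xi_n|_1\le\eps\sup_{m\le n}\|\xi_m\|+C_\eps\sup_{m\le n}|(G*\xi)_m|_1
\end{equation}
for all $\xi$ as in Section~\ref{sec-G}, the convolution now being summed in $L^1(Y)$. If not, then after shifting and scaling there are sequences $\xi^{(i)}$ with
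\[
\sup_{m\le0}\|\xi_m^{(i)}\|=1,\qquad|\xi_0^{(i)}|_1\ge\eps,\qquad\sup_{m\le0}|(G*\xi^{(i)})_m|_1\to0 .
\]
By (W) and the compactness assumption, the functions $V_m^{(i)}(y,\ell)=\xi_{m-\ell}^{(i)}(y)$, $m\le0$, lie in a fixed compact subset of $L^1(\Delta)$. Pass to a subsequence along which $V_m^{(i)}\to V_m$ for each $m\le0$, and let $c_m=\int_\Delta V_m\,d\tilde\mu$.

Then $V_m-LV_{m-1}$ vanishes off the base and equals $-c_m$ on the base. Integrating gives $c_m=\frac12c_{m-1}$. Since $c_m$ is bounded, it vanishes identically. Hence $V_0=L^nV_{-n}$ for all $n$. By exactness, $|L^nV|_1\to0$ for every $V\in L^1(\Delta)$ of mean zero~\cite{Lin}. The convergence is uniform on compact sets, since $L$ is a contraction. So $V_0=0$, contradicting $|V_0|_1\ge\eps$. This proves the claim.

Return to the notation in the proof of Lemma~\ref{lem-gap}. The estimates for $E_1$, $E_3$ and $E_4$ are unchanged, and $|E_2|_1\ll r_kM_n$ by (W). By~\eqref{eq-xi}, $\xi_n=\sum_jR_j\xi_{n-j'}+E_1$ for $n\ge1$. Combining this with~\eqref{eq-LY} and~\eqref{eq-weak} gives
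\[
M_n\le C'_\eps\|v'\|+\bigl\{\theta+C_0\eps+C'_\eps(\Lambda(k,a)+r_k)\bigr\}M_n .
\]
Choose $\eps$, and then $\delta_0$ and $k_0$, so that the factor in braces is at most $\frac12(1+\theta)$. Lemma~\ref{lem-gap} follows.

For the converse, use the construction in Proposition~\ref{prop-ladder} with $\omega_n\equiv1$; its proof does not require $\omega_n\to0$. The state space is countable, so the embedding of $\cB$ in $L^1(Y)$ is compact. The tower map is the shift of an irreducible aperiodic stationary Markov chain, so it is exact. By~\eqref{eq-R}, inequality~\eqref{eq-LY} holds with $\theta=e^{-1}+6\tau_K$ and $C_0=6K$, for any sufficiently large $K$. Finally, $b_\omega(k)\ge k/2$, so $N_\omega\ge\Sigma/2$. Taking $\eps=\Phi(16n)$ in Proposition~\ref{prop-ladder} completes the proof.
\end{proof}

\end{document}
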